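\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gap}{\par\vspace{5mm}}
\newcommand{\done}{\hfill$\Box$\par}

\begin{document}

\title{On the Characteristic Classes which Determine the Differentials
of a Fibre Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The theorem of T. Kadeishvili \cite{k1}, proved in \cite{k2}, describes
the spectral sequence of a fibre bundle $F\to E\to B$ with connected
structure group $G$ when $H_*(G)$ and $H_*(F)$ are free. All
differentials are obtained by substituting one cochain
$h_0=h_0^2+h_0^3+\dots$, $h_0^r\in C^r(B,H_{r-1}(G))$, into polylinear
operations $f,\bar f$ which depend only on $G$ and $F$. This extends the
theorems of Fadell--Hurewicz \cite{fh} and Shih \cite{shih}: for
$(n-1)$-connected $G$ the differentials $d^r$ vanish for $2\le r\le n$
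and are determined by characteristic classes for $r\le 2n$ (we use the
ranges given in \cite{k2}). Above dimension $2n$, however, $h_0$ is built
from the whole bundle, and the theorem does not relate it to
characteristic classes.

The coefficients below lie in a principal ideal domain $R$. Homology is
not assumed to be free or of finite type unless we say so.

In this paper we show which characteristic classes determine $h_0$ and
the differentials in each dimension. Theorem 1 is a necessary and
sufficient condition for a given family of classes, in any cohomology
theories, to determine $d^2,\dots,d^N$. For ordinary classes it gives the
exact range $\nu(G)\ge 2n$ of Shih's theorem for every connected group.
Theorem 2 covers all remaining dimensions: the characteristic classes of
order at most $s$ determine $h_0^r$ and $d^r$ for
$$r\le 2^{s-1}\nu(G),$$
and this bound is optimal for all $n$, $\nu$ and $s$. Theorem 3 concerns
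compact connected Lie groups and $R=\F_p$. If the classes of order at
most three vanish, then one can take $h_0=0$. For simply connected groups
order two is enough, and both numbers are optimal. For simple simply
connected groups the classes of order at most six determine all
differentials of all bundles. We do not know the best constant in this
last statement.

\gap
We use the twisting cochains of Brown \cite{brown} and Szczarba \cite{sz}
and their equivalence, due to Berikashvili \cite{ber}; for later accounts
of such models see \cite{hueb}, \cite{gh}. When $H^*(BG)$ is polynomial,
the sufficiency of the ordinary classes is essentially known, from the
work of Borel \cite{borel}, Gugenheim--May \cite{gm} and Munkholm
\cite{munk}. The fibrewise affine span used below is taken from
Bousfield--Kan \cite[I.8]{bk}. The doubling in Lemma 3 is a cochain form
of the principle behind the small extensions of \cite[7.4.1]{lurie}. The
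closest exponential estimate known to us is Kuhn's \cite{kuhn}, which
relates Adams filtration to the Hurewicz map of an infinite loop space.

\gap
We work with simplicial sets and normalized chains. Let $G$ be a
connected simplicial group. Passing to an equivalent subgroup, we assume
that it has one vertex, so that the algebra $A=C_*(G)$ has $A_0=R$. Put
$X=BG=\overline WG$. A principal bundle $\xi$ is given by a map
$b:B\to X$. Bases are taken to be connected; otherwise one argues on each
component.

Let $C^*(B,A)=\operatorname{Hom}(C_*(B),A)$, with its usual differential
$D$ and with the $\smile$ product written as juxtaposition. By $v^r$ we
denote the restriction of a cochain $v$ to $r$-simplices. An equation
holds {\it through dimension $N$} if it holds on simplices of dimension
at most $N$; here $1\le N\le\infty$. A {\it twisting cochain} is an
element $t$ of degree $-1$ with $t^1=0$ and $Dt=tt$. The elements $u$ of
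degree $0$ with $u^0=1$ form a group, which acts on twisting cochains by
$t*u=u^{-1}tu-u^{-1}Du$. We write $t\sim_Nt'$ if $t*u=t'$ through
dimension $N$ for some $u$, that is, if
\begin{equation}\label{gauge}
Du=tu-ut'\quad\text{through dimension }N.
\end{equation}
This is an equivalence relation. For $N=\infty$ we write $t\sim t'$.

Let $\tau\in C^*(X,A)$ be the twisting cochain of the universal bundle,
and put $t_\xi=b^*\tau$. For any $G$-space $F$ the twisted tensor product
$C_*(B)\otimes_{t_\xi}C_*(F)$, filtered by the degree in $B$, gives the
spectral sequence of the associated bundle \cite{brown}, \cite{sz}. The
relation $t_\xi\sim_Nt_{\xi'}$ has two consequences.

First, $\xi$ and $\xi'$ {\it have the same differentials through $d^N$}.
By this we mean that for every $F$, in homology and in cohomology with
coefficients in any $R$-module, the identity of the common term $E^2$
induces isomorphisms of the terms $(E^r,d^r)$ for $2\le r\le N$. Indeed,
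the cap product with $u$ identifies the twisted tensor products for
$t_\xi$ and $t_\xi*u$ and is the identity on the associated graded
module. The differentials defined by $t_\xi*u$ and $t_{\xi'}$ differ by
an operator which lowers the filtration by more than $N$.

Second, under the hypotheses of Kadeishvili's theorem, and with the same
$f,\bar f$, the cochains $h_0$ of $\xi$ and $\xi'$ can be chosen equal
through dimension $N$. Indeed, \cite[Theorem 3]{k2} constructs $h_0$ from
any twisting cochain equivalent to $t_\xi$ by induction on the dimension,
and the first $N$ steps use only its first $N$ components.

\gap
\noindent{\bf Lemma 1.} {\it Let $\theta\in C^*(\Delta^1\times B,A)$ have
degree $-1$, with $\theta^1=0$ and $D\theta=\theta\theta$ through
dimension $N+1$. If its restrictions $\theta_0,\theta_1$ to the two ends
are twisting cochains, then $\theta_0\sim_N\theta_1$.}

\noindent{\bf Proof.} The shuffle map
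$\nabla:C_*(\Delta^1)\otimes C_*(B)\to C_*(\Delta^1\times B)$ is a map of
differential coalgebras. Let $\iota$ be the $1$-simplex and put
$w(x)=\theta\nabla(\iota\otimes x)$, so that $w^0=0$. Evaluating the
equation on $\nabla(\iota\otimes x)$ gives
$Dw+\theta_1-\theta_0=\theta_0w-w\theta_1$ through dimension $N$. This is
(\ref{gauge}) for $u=1+w$. \done

\gap
{\bf Definition of the space $\Aff(Q/B)$.} Let $q:Q\to B$ be a map. A
simplex of $\Aff(Q/B)$ is a finite formal sum $\sum r_ix_i$, where
$r_i\in R$, $\sum r_i=1$, and the $x_i$ are simplices of $Q$ over one and
the same simplex of $B$. This space contains $Q$, has a projection
$\hat q$ to $B$, and commutes with change of base. A section of $\hat q$
is called a {\it linear section} of $q$.

If $B$ is a point we write $\Aff(Q)$. Subtracting a vertex identifies
$\Aff(Q)$ with a simplicial module. So it is a Kan complex and an
$H$-space, equivalent to $\prod_iK(\tilde H_i(Q),i)$.

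A cochain $v$ on $Q$ extends to the cochain
$\hat v(\sum r_ix_i)=\sum r_iv(x_i)$ on $\Aff(Q/B)$. For a cochain $a$ on
$B$, the cochain $q^*a$ takes equal values on corresponding faces of all
the $x_i$. Therefore
\begin{equation}\label{hat}
\widehat{Dv}=D\hat v,\quad \widehat{q^*a}=\hat q^*a,\quad
\widehat{(q^*a)v}=(\hat q^*a)\hat v,\quad
\widehat{v(q^*a)}=\hat v(\hat q^*a).
\end{equation}

\gap
\noindent{\bf Lemma 2.} {\it Let $q:Q\to B$ be a Kan fibration with fibre
$V$.

(a) The map $\hat q$ is a Kan fibration with fibre $\Aff(V)$.

(b) If $V$ is connected and $H_i(V)\to H_i(Q)$ is split injective for
$i<N$, then $q$ has a linear section over the $N$-skeleton of $B$.

(c) If $q$ has a linear section over the $N$-skeleton, and $t,t'$ are
twisting cochains on $B$ with $q^*t\sim q^*t'$, then $t\sim_Nt'$.}

\noindent{\bf Proof.} (a) We may assume $B=\Delta^k$. The graph
$Q\to\Delta^k\times Q$ is an injective weak equivalence. Since $q$ is a
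fibration, the graph has a retraction over $\Delta^k$. So $\hat q$ is a
retract of the fibration $\Delta^k\times\Aff(Q)\to\Delta^k$.

(b) The splittings give a map $\Aff(Q)\to K=\prod_{0<i<N}K(H_i(V),i)$,
and hence a map $\Aff(Q/B)\to B\times K$ of fibrations over $B$. On the
fibres it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$.
Factor it as an injective weak equivalence $\Aff(Q/B)\to Q'$ followed by
a fibration $Q'\to B\times K$. The fibres of the latter are
$(N-1)$-connected, so a constant section of $B\times K$ lifts to $Q'$
over the $N$-skeleton. By (a), $Q'$ retracts to $\Aff(Q/B)$ over $B$.

(c) Let $Du=(q^*t)u-u(q^*t')$ with $u^0=1$, and let $\sigma$ be the
section. By (\ref{hat}) the cochain $\sigma^*\hat u$, extended by zero
above dimension $N$, satisfies (\ref{gauge}). Its value on vertices is
$1$. \done

\gap
{\bf Definition of the classes $c_s$.} A map $c:X\to Y$ to a Kan complex
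assigns to $\xi$ the homotopy class $c(\xi)=[cb]$. We call $c(\xi)$ {\it
trivial} if it is the class of a constant map. We say that $c$ {\it
controls dimension $N$} if $c(\xi)=c(\xi')$ implies
$t_\xi\sim_Nt_{\xi'}$, for bundles over any base.

Let $Y_0$ be a point and $X_0=X$. Given $c_s:X\to Y_s$, factor it as an
injective weak equivalence $X\to X_s$ followed by a fibration
$X_s\to Y_s$. Let $W_s$ be the fibre over the base point. Put
$$Y_{s+1}=\Aff(X_s/Y_s),$$
and let $c_{s+1}:X\to Y_{s+1}$ be the inclusion. All $Y_s$ are Kan
complexes by Lemma 2(a). We call $c_s(\xi)$ the {\it characteristic
classes of order at most $s$} of $\xi$.

This agrees with the usual language. The space $Y_1=\Aff(X)$ is a product
of Eilenberg--MacLane spaces, and every cocycle of $X$ extends to it. So
$c_1(\xi)=c_1(\xi')$ means exactly that $\xi$ and $\xi'$ have the same
ordinary characteristic classes with coefficients in $R$-modules. Once a
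map representing $c_s(\xi)$ is fixed, $c_{s+1}(\xi)$ is given by a
section of a bundle of affine spaces $\Aff(W_s)$, that is, by a twisted
cohomology class. If $c_s(\xi)$ is trivial, then $b$ lifts to $W_s$, and
$c_{s+1}(\xi)$ consists of the ordinary classes induced from $W_s$, taken
modulo the choice of the lift. These invariants are much weaker than the
bundle itself: for $R=\F_p$ the homotopy groups of $Y_s$ are annihilated
by $p^s$.

\gap
\noindent{\bf Lemma 3.} {\it If $c_s$ controls dimension $N$, then
$c_{s+1}$ controls dimension $2N$.}

\noindent{\bf Proof.} The Kan complex $X$ is a deformation retract of
$X_s$. We extend the universal bundle and $\tau$ to $X_s$ by the
retraction. Let $Z=X_s\times_{Y_s}X_s$, with projections $q_1,q_2$, and
put $t_i=q_i^*\tau$. The two bundles over $Z$ have the same $c_s$. So
there is a twisting cochain $v\sim t_2$ such that $e=v-t_1$ vanishes
through dimension $N$.

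Regard $Z$ as a space over $X_s$ by $q_1$. Then
$\Aff(Z/X_s)=X_s\times_{Y_s}Y_{s+1}$. Since $t_1$ comes from the base,
(\ref{hat}) gives
$$D\hat v-\hat v\hat v=\widehat{vv}-\hat v\hat v
=\widehat{ee}-\hat e\hat e.$$
The right side vanishes through dimension $2N+1$.

Now let $\eta:\Delta^1\times B\to Y_{s+1}$ be a homotopy from $c_{s+1}b$
to $c_{s+1}b'$. Lift its projection in $Y_s$ to a homotopy $\lambda$ in
$X_s$, from $b$ to some map $b''$. Then $(\lambda,\eta)$ is a homotopy in
$\Aff(Z/X_s)$ between the two maps
\begin{equation}\label{ends}
(b,b),\ (b'',b'):B\to Z.
\end{equation}
Applying Lemma 1 to $(\lambda,\eta)^*\hat v$ and using $v\sim t_2$, we
get
$$b^*\tau\sim(b,b)^*v\sim_{2N}(b'',b')^*v\sim b'^*\tau.$$
\done

\gap
Call a map $B'\to B$ {\it $R$-trivial} if its composite with
$B\to\Aff(B)$ is null-homotopic. For connected spaces and a field $R$
this means that it is zero on reduced homology. The composite of an
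$R$-trivial map with any map is $R$-trivial.

Let $g_i:U_i\to G$, $1\le i\le2^s$, be based maps of connected spaces.
Their {\it commutator of depth $s$} is the map
$U_1\wedge\dots\wedge U_{2^s}\to G$ equal to $[g_1,g_2]$ for $s=1$, to
$[[g_1,g_2],[g_3,g_4]]$ for $s=2$, and so on.

\gap
\noindent{\bf Lemma 4.} {\it (a) The class $c_s(\xi)$ is trivial if and
only if $b$ is homotopic to a composite of $s$ maps which are
$R$-trivial.

(b) A bundle over a suspension whose clutching function is a commutator
of depth $s$ has trivial $c_s$.}

\noindent{\bf Proof.} (a) The fibre of $Y_{j+1}\to Y_j$ is $\Aff(W_j)$.
Hence $W_{j+1}$ is the homotopy fibre of $W_j\to\Aff(W_j)$, and
$W_{j+1}\to W_j$ is $R$-trivial. If $c_s(\xi)$ is trivial, then $b$
factors up to homotopy through $W_s\to\dots\to W_0=X$. One may replace
each $W_j$ here by the component which receives $B$.

Conversely, suppose that $B_j\to X$ lifts to $W_j$ and that
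$B_{j+1}\to B_j$ is $R$-trivial. Then
$B_{j+1}\to\Aff(W_j)\subset Y_{j+1}$ is null-homotopic, so $B_{j+1}\to X$
lifts to $W_{j+1}$. The claim follows by induction.

(b) The adjoint of a commutator $U\wedge U'\to G\simeq\Omega X$ factors
through the Whitehead product $\Sigma(U\wedge U')\to\Sigma U\vee\Sigma U'$.
So the classifying map is a composite of $s$ wedges of Whitehead
products, followed by a map to $X$. These wedges are $R$-trivial, because
Whitehead products vanish in an $H$-space. \done

\gap
A family of characteristic classes in generalized cohomology theories is
a map from $X$ to an $H$-space. For such maps the answer is complete.

\gap
\noindent{\bf Theorem 1.} {\it Let $c:BG\to Y$ be a map to a connected
$H$-space, and let $1\le N\le\infty$. The following conditions are
equivalent.

(i) The map $(\Omega c)_*:H_i(G)\to H_i(\Omega Y)$ is split injective for
all $i<N$.

(ii) The map $c$ controls dimension $N$.

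(iii) Any two bundles with $c(\xi)=c(\xi')$ have the same differentials
through $d^N$.}

\noindent{\bf Proof.} Assume (i), and let $cb\simeq cb'$. Let $q:Q\to B$
be induced from the path fibration $X^{\Delta^1}\to X\times X$ by
$(b,b')$. Up to fibre homotopy equivalence this is the bundle of
isomorphisms from $\xi$ to $\xi'$, and its fibre is $\Omega X\simeq G$.
Since $bq\simeq b'q$, Lemma 1 gives $q^*t_\xi\sim q^*t_{\xi'}$.

The map $c$ sends $Q$ to the fibration of paths in $Y$ from $cb$ to
$cb'$, and on the fibres it is $\Omega c$. As $cb\simeq cb'$, the latter
fibration is equivalent to one induced from the free loop fibration of
$Y$. The free loop fibration of an $H$-space is trivialized by
$(y,\omega)\mapsto y\cdot\omega$. We obtain a map $Q\to\Omega Y$ whose
restriction to the fibre is $\Omega c$ followed by an equivalence.
By (i), $H_i(G)\to H_i(Q)$ is split injective for $i<N$. Now (ii) follows
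from Lemma 2(b),(c).

We have already seen that (ii) implies (iii).

Assume (iii). Take for $B$ the base component of the homotopy fibre of
$c$, with the bundle $\xi$ induced from $X$. Then $c(\xi)$ is trivial.
The total space of $\xi$ is equivalent to the base component of
$\Omega Y$, and the inclusion of the fibre is $\Omega c$ up to inversion.
Comparison with the trivial bundle shows that $d_2,\dots,d_N$ vanish in
the cohomology spectral sequence of $\xi$, for any coefficient module
$M$. So $H^i(\Omega Y,M)\to H^i(G,M)$ is onto for $i<N$. Take $M=H_i(G)$.
By the universal coefficient theorem some class in $H^i(G,M)$ induces the
identity of $H_i(G)$. A preimage of this class induces the retraction
required in (i). \done

The assumption on $R$ was used only in the last step. So Theorem 1 also
holds over any nonzero commutative ring for which $H_*(G)$ is free.

\gap
{\bf Definition of the number $\nu(G)$.} Let $\nu(G)$ be the largest
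$N\le\infty$ such that $H_i(G)\to H_i(\Omega Y_1)$ is split injective for
all $i<N$.

Call a class in $H^*(G)$ {\it transgressive} if it is the suspension of a
class of $BG$. Suppose that $R=\F_p$ and $G$ has finite type. By the
computations of Serre and Cartan, the algebra $H^*(\Omega Y_1)$ is
generated by suspensions, and $H^*(Y_1)\to H^*(BG)$ is onto. So in this
case $\nu(G)$ is the lowest degree in which the subalgebra generated by
the transgressive classes differs from $H^*(G)$.

\gap
\noindent{\bf Theorem 2.} {\it Let $G$ be connected, $s\ge1$, and
$N=2^{s-1}\nu(G)$.

(a) If $c_s(\xi)=c_s(\xi')$, then $t_\xi\sim_Nt_{\xi'}$, and the two
bundles have the same differentials through $d^N$. Under the hypotheses
of Kadeishvili's theorem their cochains $h_0$ can be chosen equal through
dimension $N$.

(b) For $s=1$ and every $G$ with finite $\nu(G)$, the statement about
differentials fails for $d^{N+1}$.

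(c) For all integers $n\ge1$ and $\nu\ge2n$ there is an $(n-1)$-connected
group $G$ with $\nu(G)=\nu$ and the following property. For every $s$,
some principal $G$-bundle over $S^{N+1}$ has trivial $c_s$ and
$d^{N+1}\ne0$.}

\noindent{\bf Proof.} Theorem 1 for $c_1$ gives (b) and the case $s=1$
of (a). The other cases of (a) follow by Lemma 3.

For (c), put $m=\nu-n\ge n$ and let $M$ be a free $R$-module of countably
infinite rank. Choose $G$ with
$$BG\simeq K'\vee K'',\qquad K'=K(M,n+1),\quad K''=K(M,m+1).$$
The map $BG\to K'\times K''$ has the $\nu$-connected fibre
$\Omega K'*\Omega K''$. So its loop map is an isomorphism on $H_i$ for
$i<\nu$. The map extends to $Y_1$, since its target is a simplicial
$R$-module. Hence $\nu(G)\ge\nu$.

Let $a_i\in\pi_n(\Omega K')$ and $a_i'\in\pi_m(\Omega K'')$ be the basis
elements of $M$. The commutator of depth $s$ of $a_1,a_1',a_2,a_2',\dots$
lies in $\pi_l(G)$, where $l=2^{s-1}\nu$. By Lemma 4 it defines a bundle
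over $S^{l+1}$ with trivial $c_s$. The differential $d^{l+1}$ takes the
fundamental class to the Hurewicz image of the commutator. Up to sign,
this image is the corresponding iterated commutator in the Pontryagin
algebra.

Let $k$ be a residue field of $R$. The algebra $H_*(G,k)$ is the free
product of $H_*(\Omega K',k)$ and $H_*(\Omega K'',k)$ \cite{berstein}. It
is the direct sum of the alternating tensor products of the two
augmentation ideals. The images of the $a_i$ are linearly independent,
and so are those of the $a_i'$. In the expanded commutator the
alternating word $a_1a_1'a_2a_2'\cdots$ occurs exactly once. So the
Hurewicz image is nonzero over $k$, and hence over $R$. The case $s=1$
and part (a) show that $\nu(G)=\nu$, and therefore $l=N$. \done

\gap
The classical theorems are the first two steps of this result. Suppose
that $\tilde H_i(G)=0$ for $i<n$. Theorem 1 with $Y$ a point says that
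$c_0$ controls dimension $n$, so $d^r=0$ for $2\le r\le n$. By Lemma 3,
$c_1$ controls dimension $2n$. Thus $\nu(G)\ge2n$, which is Shih's range.
For every $r>n$, the component $h_0^r$ and the differential $d^r$ are
determined by the classes of order at most $\lceil\log_2(r/n)\rceil$.

\gap
For compact Lie groups much lower orders suffice. From now on $R=\F_p$
and all groups have finite type.

Given a principal bundle $\xi$, we say that a class of $H^*(G)$ {\it
extends} if it comes from the total space. Such classes form a
subalgebra. If $c_1(\xi)$ is trivial, all transgressive classes extend.
If $t_\xi\sim_N0$, all classes of degree below $N$ extend. Conversely, if
all classes extend, then $t_\xi\sim0$ by Lemma 2, because $\xi$ becomes
trivial over its total space. We also use that any fibration over a
classifying space $B\Gamma$ is equivalent to a bundle associated with the
universal $\Gamma$-bundle.

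Consider the following two properties of a connected group $G$.

\smallskip
(A) The algebra $H^*(G)$ is generated by transgressive classes and
classes of degree below $2\nu(G)$.

(P) Every principal $G$-bundle with trivial $c_2$ has $t_\xi\sim0$.
\smallskip

\noindent By Theorem 2 and the remarks above, (A) implies (P).

\gap
{\bf Definition of the group $G^\flat$.} Let $B\Gamma\to BG\to K$ be a
fibration, where $\Gamma$ is connected and $K=K(\pi,m)$, with $m\ge2$ and
$\pi$ finitely generated. Let $B\Gamma\to BG^\flat\to K$ be the fibration
induced from it by the multiplication $p:K\to K$.

\gap
\noindent{\bf Lemma 5.} {\it Every $R$-trivial map to $BG$ lifts to
$BG^\flat$. Every transgressive class of $\Gamma$ is the restriction of a
transgressive class of $G^\flat$. Moreover
$\nu(G^\flat)\ge\nu(\Gamma)$.}

\noindent{\bf Proof.} The map $p:K\to K$ is the homotopy fibre of a map
$K\to K(\pi/p,m)\times K(\pi[p],m+1)$, where $\pi[p]$ is the kernel of
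$p$. So the obstructions to lifting are induced from mod $p$ classes of
$BG$, and they vanish.

The algebra $H^*(K)$ is generated by additive operations, so $p:K\to K$
is $R$-trivial. The algebra $H^*(\Omega K)$ is generated by suspensions,
so $\nu(\Omega K)=\infty$. By Theorem 1 the spectral sequence of
$BG^\flat\to K$ collapses. Thus $H^*(BG^\flat)\to H^*(B\Gamma)$ is onto,
which gives the second statement. The third follows from the
Leray--Hirsch theorem for $\Gamma\to G^\flat\to\Omega K$ in degrees below
$\nu(\Gamma)$. \done

\gap
We need the following known facts about a compact simple simply connected
Lie group $S$; see \cite{mt}, \cite{mim}, \cite{kono}.

1) If $S$ has no $p$-torsion, then $H^*(S)$ is generated by transgressive
classes. Torsion occurs only for spin groups at $p=2$ and for the pairs
listed in 3).

2) For $p=2$ the algebra $H^*(SO(n))$ is generated by transgressive
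classes, and $H^*(Spin(n))$ by their images and one more class.

3) For an exceptional group with $p$-torsion, the generators of degree
below $m$ arise from the class of degree $3$ by Steenrod operations, and
no generator has degree above $m'$, where
$$
\begin{array}{c|c|c|c|c}
 & \text{all five},\ p=2 & F_4,E_6,\ p=3 & E_7,\ p=3 & E_8,\ p=3,5\\ \hline
(m,m') & (15,29) & (9,17) & (11,35) & (15,47)
\end{array}
$$
In particular $\nu(S)\ge m$.

4) For the pairs $(E_7,3)$, $(E_8,3)$, $(E_8,5)$ the cohomology of the
$3$-connected cover $\tilde S$ is, in degrees below $50$, an exterior
algebra on generators of odd degree.

By 1)--3), property (A) holds for all pairs $(S,p)$ other than the three
in 4).

\gap
\noindent{\bf Theorem 3.} {\it Let $G$ be a compact connected Lie group
and $R=\F_p$.

(a) The class $c_1$ determines all differentials if and only if $H^*(BG)$
is a polynomial algebra.

(b) If $c_3(\xi)$ is trivial, then $t_\xi\sim0$. So one can take $h_0=0$,
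and the spectral sequences of all associated bundles collapse. If $G$ is
simply connected, it is enough that $c_2(\xi)$ be trivial. Neither order
can be lowered in general.

(c) If $G$ is simple and simply connected, then $c_6(\xi)=c_6(\xi')$
implies $t_\xi\sim t_{\xi'}$. If moreover $G$ is not exceptional, then
$c_2$ can replace $c_6$.}

\noindent{\bf Proof.} (a) By Theorem 1 we must decide when the
transgressive classes generate $H^*(G)$. If $H^*(BG)$ is polynomial they
do, by the Eilenberg--Moore spectral sequence. Suppose conversely that
they do. For $p=2$ they form a space of primitives closed under squaring,
so a basis of this space is a simple system of generators. For odd $p$,
Browder's theorem \cite{browder} says that a primitively generated
$H^*(G)$ is exterior on generators of odd degree. In both cases $H^*(BG)$
is polynomial by Borel's transgression theorem \cite{borel}.

\smallskip
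(b) We first prove (P) for the three pairs in 4). In degrees below $50$
the primitives of $H_*(\tilde S)$ have odd degree, so in this range the
Pontryagin algebra is exterior on them. In the spectral sequence
$\operatorname{Tor}^{H_*(\tilde S)}_{i,j}(\F_p,\F_p)\Rightarrow
H_{i+j}(B\tilde S)$, the terms with $j<50$ therefore have even total
degree, and no differential hits them. So the homology suspension is
injective on these primitives. Dually, $\nu(\tilde S)\ge50$.

Form $S^\flat$ from $B\tilde S\to BS\to K(\mathbb Z,4)$. By Lemmas 4
and 5, an $S$-bundle with trivial $c_2$ is associated with an
$S^\flat$-bundle with trivial $c_1$, and $\nu(S^\flat)\ge50$. So its
differentials vanish through $d^{50}$. The generators of $H^*(S)$ have
degree at most $47$, so they all extend.

Thus every $S$ has property (P). A simply connected $G$ is a product of
such groups $S_i$. If $c_2(\xi)$ is trivial, the same holds for the
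associated $S_i$-bundles by Lemma 4. Hence the classes coming from all
the $S_i$ extend, and $G$ has property (P).

For an arbitrary $G$ form $G^\flat$ from $BG\to K=K(\pi,2)$, where
$\pi=\pi_1(G)$. Here $\Gamma\simeq\prod S_i$ is the universal cover. By
Lemmas 4 and 5, a $G$-bundle with trivial $c_3$ is associated with a
$G^\flat$-bundle with trivial $c_2$. So it is enough to prove (P) for
$G^\flat$.

First let $G=S/\pi$ be simple and adjoint. We claim that $G^\flat$ has
property (P) and that $H^*(G^\flat)\to H^*(S)$ is onto. If $p$ does not
divide $|\pi|$, then $G^\flat\simeq G$, the map $S\to G$ is a homology
isomorphism, and $BS\to BG$ has $\F_p$-acyclic fibre. Pulling back along
$BS\to BG$ changes neither the $R$-triviality of maps nor the spectral
sequences, so (P) passes from $S$ to $G$.

If $p$ divides $|\pi|$, then $(S,p)$ is not one of the pairs in 4), so
$S$ has property (A). The principal $S$-bundle
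$G^\flat\to\Omega K=B\pi$ is classified by
$$B\pi\stackrel{p}{\longrightarrow}B\pi\longrightarrow BT\longrightarrow BS,$$
where $T$ is a maximal torus of $S$. The composite map to $BT$ is zero on
$H^2$, so it is $R$-trivial, and $\nu(T)=\infty$. By Theorem 1,
$H^*(G^\flat)\to H^*(S)$ is onto. By Lemma 5 and the Leray--Hirsch
theorem, $H^*(G^\flat)$ is generated by transgressive classes and classes
of degree below $2\nu(S)\le2\nu(G^\flat)$. So $G^\flat$ has property (A),
and the claim is proved.

In general the projections of $G$ to its simple adjoint quotients $G_i$
induce maps $BG^\flat\to BG_i^\flat$, which restrict on $B\Gamma$ to the
projections to $BS_i$. By the claim and the Leray--Hirsch theorem,
$H^*(G^\flat)$ is generated by transgressive classes from $\Omega K$ and
by classes from the $G_i^\flat$. All of these extend in a bundle with
trivial $c_2$. This proves (P) for $G^\flat$.

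To see that the orders are optimal, take $p=3$ and let $G$ be the adjoint
group of type $E_6$. We use the following part of the Hopf algebra
structure \cite{kono}, written up to signs, with $\bar\Delta$ the reduced
coproduct. There are primitive classes $x_1$ and $x_2=\beta x_1$ in
$H^*(G)$, with $x_2^3\ne0$. There are also classes $x_3,x_{11}$, with
images $y_3,y_{11}$ in $H^*(E_6)$, such that
$$\bar\Delta x_3=x_2\otimes x_1,\qquad
\bar\Delta y_{11}=y_8\otimes y_3,\qquad y_8=\beta P^1y_3.$$
The commutator map of $E_6$ therefore takes $y_{11}$ to
$y_8\otimes y_3-y_3\otimes y_8\ne0$. The commutator map
$\gamma:G\wedge G\to G$ takes $x_3$ to
$\alpha=x_2\otimes x_1-x_1\otimes x_2$, and hence $\beta P^1x_3$ to
$\alpha'=x_2^3\otimes x_2-x_2\otimes x_2^3$. Since $\gamma$ lifts to
$E_6$, the map $[\gamma,\gamma]$ takes $x_{11}$ to
$\alpha'\otimes\alpha-\alpha\otimes\alpha'\ne0$.

A class with nonzero image under the clutching function does not extend.
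By Lemma 4(b) we obtain an $E_6$-bundle with trivial $c_1$ and a
$G$-bundle with trivial $c_2$ whose spectral sequences do not collapse.

\smallskip
(c) If $N>\dim G$, then $t\sim_Nt'$ implies $t\sim t'$. Indeed, suppose
that $t=t'$ through dimension $m\ge N$. The values of $t^{m+1}-t'^{m+1}$
are cycles of $A_m$, so this difference equals $\partial w$ for some
$w\in C^{m+1}(B,A_{m+1})$. Then $t*(1+w)=t'$ through dimension $m+1$, and
the product of the successive corrections stabilizes in each dimension.

For $E_8$ we have $2^5\nu\ge480>248$. The other exceptional groups are
$2$-connected of dimension at most $133$, and $2^5\nu\ge192$. So Theorem
2 settles the exceptional groups. By 1), only $Spin(n)$ at $p=2$ remains.

Let $Z=X_1\times_{Y_1}X_1$, as in Lemma 3. Let $\tilde Q\to Z$ be the
bundle of isomorphisms between its two $Spin(n)$-bundles. It is a double
cover of the bundle $Q\to Z$ of isomorphisms between the associated
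$SO(n)$-bundles. These have the same $c_1$, and $\nu(SO(n))=\infty$. By
the proofs of Theorem 1 and Lemma 2(b), the map $H_*(SO(n))\to H_*(Q)$ is
injective and $\Aff(Q/Z)$ is fibre homotopy equivalent to a product over
$Z$. The diagonal is a retract of $Z$. So $Q$ has a linear section
$\sigma$ whose restriction to the diagonal is homotopic to the section of
identity isomorphisms.

The map $\rho:\Aff(\tilde Q/Z)\to\Aff(Q/Z)$ is a torsor under the
fibrewise free $\F_2$-module on $Q$: a simplex of $Q$ acts by adding the
sum of its two lifts. Choose a map of simplicial modules $\F_2[Q]\to L$
which induces a retraction $H_*(Q)\to H_*(SO(n))=\pi_*(L)$. It is an
equivalence on each fibre. Extending the torsor along this map shows that
$\rho$ is fibre homotopy equivalent to a principal $L$-bundle. Hence
there are ordinary classes $e_j\in H^*(\Aff(Q/Z))$ such that a map lifts
through $\rho$ exactly when it annihilates all $e_j$. The identity
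section lifts, so the classes $\sigma^*e_j\in H^*(Z)$ vanish on the
diagonal.

Now let $c_2(\xi)=c_2(\xi')$. The two maps (\ref{ends}) are homotopic in
$\Aff(Z/X_1)$, to which all cocycles of $Z$ extend. So they induce the
same map on $H^*(Z)$, and $(b'',b')$ annihilates all $\sigma^*e_j$.
Therefore the bundle $(b'',b')^*\tilde Q\to B$ has a linear section. Over
its total space $\xi$ and $\xi'$ become isomorphic. Lemmas 1 and 2(c)
give $t_\xi\sim t_{\xi'}$. \done

\end{document}
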